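\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\def\reals{\mathbb{R}}
\def\bd{\partial}
\def\eps{\varepsilon}
\def\red{{\rm red}}
\def\blue{{\rm blue}}
\def\conv{\mathop{\rm conv}}
\def\key{{\rm key}}
\def\pos{{\rm pos}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The 2-Center Problem in Three Dimensions\\ in Near-Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a set $P$ of $n$ points in $\reals^3$, we wish to cover $P$ by two
balls whose common radius is as small as possible. We give a randomized
algorithm that solves this problem exactly in $O(n^{2+\eps})$ expected time,
for every input and any fixed $\eps>0$. The best previous worst-case bound was
nearly cubic. A near-quadratic bound was known only when the optimal radius
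is not too close to the radius of the smallest enclosing ball of $P$. The
result answers a question of Agarwal, Ben Avraham and Sharir.
\end{abstract}

\section{Introduction}

\subsection{Background}

A \emph{2-center} of a set $P$ of $n$ points in $\reals^d$ is a pair of
congruent balls that together cover $P$ and have the smallest possible radius.
We denote this radius by $r^*$, and the radius of the smallest enclosing ball
of $P$ by $r_0$. The analogous problem with $p$ balls can be solved in
$n^{O(p^{1-1/d})}$ time~\cite{AP}, but much better bounds are sought for small
$p$ and $d$.

The planar 2-center problem is by now well understood. Sharir~\cite{Sh} gave
the first near-linear algorithm. After a series of improvements,
including~\cite{Ch99,Ep}, Cho, Oh, Wang and Xue~\cite{COWX} reached the
optimal bound $O(n\log n)$.

In $\reals^3$, Agarwal, Efrat and Sharir~\cite{AES} obtained the bound
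$O(n^{3+\eps})$. The work closest to ours is that of Agarwal, Ben Avraham and
Sharir~\cite{ABS}, who gave two algorithms, with expected running times
\begin{equation}\label{eq:abs}
O(n^3\log^5 n)\qquad\mbox{and}\qquad
O\bigl(n^2\log^5 n/(1-r^*/r_0)^3\bigr).
\end{equation}
(We quote the logarithmic factors from the arXiv version.) The second bound
deteriorates when the two optimal balls nearly coincide, and this happens for
simple inputs. For example, $1-r^*/r_0=O(1/n)$ when the points are spread
evenly over a sphere. They asked for an algorithm that is near-quadratic on
all inputs, and also whether the problem is {\sc 3sum}-hard. Blank et
al.~\cite{BBC} recently proved {\sc 3sum}-hardness, and they list the
near-cubic bound as the best one known. We are not aware of any earlier
subcubic algorithm.

\subsection{Our results}

We show that a 2-center of any set of $n$ points in $\reals^3$ can be computed
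in $O(n^{2+\eps})$ expected time (Theorem~\ref{thm:main}). The output is
always correct, the bound does not depend on $r^*/r_0$ or on the spread of
$P$, and general position is not assumed. We use the real RAM model, in which
algebraic problems of constant size and degree take constant time. The
notation $O^*(\cdot)$ hides a factor $n^\eps$, for arbitrarily small $\eps>0$.

We take two ideas from~\cite{ABS}. One is to approximate the plane that
separates the two clusters, and then to move one center to the boundary of an
intersection of balls. The other is their lemma on arcs of intersection
circles, which reappears here as Lemma~\ref{lem:arc}. Our division of the
points into two halves, one enumerated and the other searched, descends from
Sharir's treatment of nearby centers in the plane~\cite{Sh}. The main new
ingredients are Lemmas~\ref{lem:count} and~\ref{lem:generators}.

Section~\ref{sec:sketch} outlines the solution. Section~\ref{sec:hierarchy}
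constructs a hierarchy of approximate separating planes, and
Section~\ref{sec:alg} uses it to solve the decision and optimization problems.
Two data structures are deferred to Section~\ref{sec:queries}, and
Section~\ref{sec:discussion} lists some open problems.

\section{Sketch of the Solution}\label{sec:sketch}

Most of the work goes into deciding whether $r^*\le r$ for a given $r$. Let
$r_0=1$, and let $2\delta$ be the distance between the optimal centers. If
their bisector is known up to an error $w\le\delta/4$, then only the points in
a slab of width $O(w)$ are undecided, and a center for the first ball is
determined by just two of them. For small $\delta$, however, there are many
slabs to try, and a pair of points may lie in many of them.

We refine the slabs hierarchically and discard those that fail two convex
tests. Inside a slab, a pair of points is troublesome only if its order in the
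normal direction is uncertain. We prove that a pair is troublesome in only
$O(1)$ surviving slabs per level, unless its points are nearly antipodal with
respect to the center of the smallest enclosing ball. We can therefore afford
to spend $O^*(1)$ time in each slab on each troublesome pair that is not
nearly antipodal.

To avoid enumerating the nearly antipodal pairs, we color the points red and
blue according to their side of a coordinate plane. We enumerate a short list
of partial descriptions of the first cluster, and complete each of them by a
binary search through one color class. Helly's theorem in the plane, together
with a comparison of the numbers of undecided red and blue points, shows that
one of the completions is a valid center. For each center we then test whether
the points it misses fit in one ball. Parametric searching turns this decision
procedure into an optimization algorithm.

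\section{A Hierarchy of Separating Planes}\label{sec:hierarchy}

\subsection{Preliminaries}

Assume $n\ge3$. Translate and scale $P$ so that its smallest enclosing ball is
the unit ball about the origin $o$. Put $r_1=\sqrt{1-1/2500}$. When
$r^*\le r_1$ the second bound in (\ref{eq:abs}) is already near-quadratic, so
we design the decision procedure for a radius $r\in[r_1,1)$.

Let $B(c)$ be the closed ball of radius $r$ about $c$. For a point set $A$,
let $K(A)=\bigcap_{p\in A}B(p)$; as in~\cite{ABS}, this is called a
\emph{spherical polytope}. We call $A$ \emph{coverable} if
$K(A)\ne\emptyset$. The following proposition is proved in
Section~\ref{sec:queries}.

\begin{proposition}\label{prop:store}
A set of $s\le n$ points can be \emph{stored}, for a given radius, in $O^*(s)$
expected time, so that the following holds. Let $A$ be a union of $O^*(1)$
stored sets or translates of such sets.
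\begin{enumerate}
\item[(a)] Membership in $K(A)$ can be tested in $O^*(1)$ time.
\item[(b)] Let $Y\subset\reals^d$, $d\le3$, be compact and convex, and let
$\psi:Y\to\reals^3$ be continuous, with $\psi^{-1}(B(q))$ convex for each
$q\in A$. In $O^*(1)$ expected time we can minimize a convex function over
$\psi^{-1}(K(A))$, or find that this set is empty. Here $Y$, $\psi$ and the
function have constant description complexity.
\end{enumerate}
\end{proposition}

Until Section~\ref{sec:queries}, $\psi$ is always the identity.

\paragraph{Pruning the input.}
Let $B_{1/2}$ be the ball of radius $1/2$ about $o$. In $O(n^2)$ time, delete
the points of $P\cap B_{1/2}$, and every point $p$ that lies in
$\conv(\{p'\}\cup B_{1/2})$ for another point $p'\in P$. This relation is
transitive, and for $p\notin B_{1/2}$ it implies $|p'|>|p|$. Hence every
deleted point lies in $\conv(\{p'\}\cup B_{1/2})$ for a surviving $p'$. Points
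on the unit sphere survive, so the smallest enclosing ball is unchanged. A
pair $\{a,b\}$ of surviving points is \emph{regular} if
$\angle aob\le170^\circ$.

\begin{lemma}\label{lem:prune}
(a) For $r\in[r_1,1)$, a cover of the pruned set by two balls of radius $r$
can be turned into such a cover of the original set.

(b) The line through a regular pair is at distance more than $1/25$ from $o$.

(c) The 2-center radius of the pruned set is at most $1-1/(8n^2)$.
\end{lemma}

\begin{proof}
(a) Put $\gamma=\sqrt{1-r^2}\le1/50$. If a center $c$ has $|c|>\gamma$,
replace it by $sc$, where $s=\gamma/|c|$. For $p\in B(c)$ with $|p|\le1$,
\[
|p-sc|^2=(1-s)\bigl(|p|^2-s|c|^2\bigr)+s|p-c|^2
\le(1-s)(1-\gamma^2)+sr^2=r^2 .
\]
So no point is lost. Both balls now contain $B_{1/2}$, and by convexity they
cover the deleted points.

(b) Let $f$ be the point of the line nearest to $o$. If $f$ is outside the
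segment $ab$ then $|f|>1/2$, or else one of $a,b$ would have been deleted.
Otherwise one of $\angle aof$, $\angle fob$ is at most $85^\circ$, so
$|f|>\frac12\cos85^\circ>1/25$.

(c) Put $s=1/(2n)$. For a random unit vector $u$ and a surviving $p$, the
probability that $|u\cdot p|<s$ is $s/|p|<1/n$. So some $u$ has
$|u\cdot p|\ge s$ for all $p$. Every $p$ is then within distance
$\sqrt{1-s^2}\le1-s^2/2$ of $su$ or of $-su$.
\end{proof}

In the description of the decision procedure, $P$ and $r^*$ refer to the
pruned set.

\paragraph{The target solution.}
For the analysis, fix optimal centers $c_1,c_2\in\conv P$, and write them as
$m^*-\delta u^*$ and $m^*+\delta u^*$, with $|u^*|=1$ and $\delta\geq 0$. The
ball of radius $r^*+\delta$ about $m^*$ contains $P$, so
Lemma~\ref{lem:prune}(c) gives $1/(8n^2)\le\delta\le1$. Put
$t^*=u^*\cdot m^*$, $P_1=\{p\in P\mid u^*\cdot p\le t^*\}$ and
$P_2=P\setminus P_1$. If $r\ge r^*$ then $P_1\subset B(c_1)$ and
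$P_2\subset B(c_2)$.

\subsection{Live cells}

Represent the oriented plane $u\cdot x=t$ by the point $(u,t)$ of
$\Omega=\mathbb{S}^2\times[-1,1]$. A \emph{cell} of level $j\ge0$ is a
nonempty intersection of $\Omega$ with a closed dyadic cube of side $2^{-j}$
in $[-1,1]^4$. The cells form a forest with $O(1)$ roots, in which each cell
has at most 16 children. For a cell $\tau$ of level $j$, fix
$(u_\tau,t_\tau)\in\tau$, and put $w=w_\tau=3\cdot2^{-j}$ and
$z_\tau(x)=u_\tau\cdot x-t_\tau$. Then
\begin{equation}\label{eq:cell}
|u-u_\tau|\le w\quad\mbox{and}\quad|u\cdot x-t-z_\tau(x)|\le w
\qquad\mbox{for $(u,t)\in\tau$, $|x|\le1$.}
\end{equation}
Partition $P$ into the sets $P_\tau^-$, $P_\tau^0$, $P_\tau^+$ on which
$z_\tau<-2w$, $|z_\tau|\le2w$, $z_\tau>2w$, respectively. Let $\prec_\tau$ be
the order of $P$ by $z_\tau$, with ties broken by index. Define
\[
E_\tau=\bigl\{\{a,b\}\subseteq P_\tau^0\ \bigm|\ \{a,b\}\mbox{ is regular and }
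|u_\tau\cdot(a-b)|\le40w|a-b|\bigr\},
\]
and let $V_\tau$ be the set of points that occur in pairs of $E_\tau$. Three
facts follow directly from (\ref{eq:cell}).

\begin{enumerate}
\item[(F1)] If $\pi$ is the parent of $\tau$, then
$P_\pi^-\subseteq P_\tau^-$, $P_\pi^+\subseteq P_\tau^+$ and
$E_\tau\subseteq E_\pi$.
\item[(F2)] If a regular pair $\{a,b\}\subseteq P_\tau^0$ is not in $E_\tau$,
then $u\cdot(a-b)$ has the same nonzero sign for all $(u,t)\in\tau$.
\item[(F3)] If $(u^*,t^*)\in\tau$, then $P_\tau^-\subseteq P_1$ and
$P_\tau^+\subseteq P_2$.
\end{enumerate}

Put $\tilde p=p+8wu_\tau$ if $z_\tau(p)\le0$, and $\tilde p=p-8wu_\tau$
otherwise. We call $\tau$ \emph{live} if it passes the following two tests.
\begin{enumerate}
\item[(T1)] $P_\tau^-\cup P_\tau^0$ is not coverable.
\item[(T2)] There is a point $m_\tau$ with $|m_\tau|\le1$ and
$|z_\tau(m_\tau)|\le w$, such that $|\tilde p-m_\tau|^2\le r^2+96w^2$ for all
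$p\in P$.
\end{enumerate}
For any point $m$ we have
\begin{equation}\label{eq:fold}
|\tilde p-m|^2=|p-m|^2-16w|z_\tau(p)|\pm16w\,z_\tau(m)+64w^2 ,
\end{equation}
so (T2) implies
\begin{equation}\label{eq:cover}
|p-m_\tau|^2\le r^2+16w|z_\tau(p)|+48w^2\qquad\mbox{for all $p\in P$.}
\end{equation}

We visit the cells level by level, starting with the roots. The children of a
visited cell $\tau$ are visited if $\tau$ is live, $E_\tau\ne\emptyset$, and
$w_\tau>1/(32n^2)$. Thus there are $O(\log n)$ levels. When a cell fails (T1),
we test whether $P_\tau^+$ is coverable too, and if so we stop with a cover of
$P$.

\begin{lemma}\label{lem:path}
Suppose that $r\ge r^*$ and that the traversal finds no cover. Then there is a
path of visited live cells, starting at a root and all containing
$(u^*,t^*)$, whose last cell $\tau$ has $E_\tau=\emptyset$ or
$4w_\tau\le\delta$.
\end{lemma}

\begin{proof}
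Consider a visited cell $\tau$ that contains $(u^*,t^*)$ and has $\delta<8w$;
some root qualifies. By (F3), $P_\tau^+$ is coverable, so $\tau$ must pass
(T1). The squared distance from $p\in P$ to the nearer of $c_1,c_2$ is
$|p-m^*|^2-2\delta|u^*\cdot p-t^*|+\delta^2$. Hence
$|p-m^*|^2\le r^2+16w(|z_\tau(p)|+w)$, and by (\ref{eq:cell}) and
(\ref{eq:fold}) the point $m^*$ satisfies (T2). So $\tau$ is live. If
$E_\tau\neq\emptyset$ and $4w>\delta$, then $w>1/(32n^2)$, and we continue with
a child containing $(u^*,t^*)$, for which $\delta<8(w/2)$.
\end{proof}

We call this path the \emph{target path}.

\subsection{The size of the hierarchy}

The next lemma is the geometric reason for the quadratic bound. Its proof
shows that the planes of two live cells almost meet near $o$. If they also
both pass close to a line that is far from $o$, then they must almost
coincide.

\begin{lemma}\label{lem:count}
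A regular pair belongs to $E_\tau$ for only $O(1)$ live cells $\tau$ of any
one level.
\end{lemma}

\begin{proof}
Let $\tau,\tau'$ be live cells of the same level, with
$\{a,b\}\in E_\tau\cap E_{\tau'}$ and with $u_\tau,u_{\tau'}$ in the same
octant. Put $\theta=|u_\tau-u_{\tau'}|$. It suffices to prove $\theta=O(w)$,
because $a\in P_\tau^0\cap P_{\tau'}^0$ then gives
$|t_\tau-t_{\tau'}|\le4w+\theta=O(w)$.

Let $c$ be the center of the smallest ball enclosing $P_\tau^-\cup P_\tau^0$.
By (T1), it is a convex combination $c=\sum_i\lambda_iq_i$ of points of this
set with $|q_i-c|>r$. Consequently
\begin{equation}\label{eq:var}
\sum_i\lambda_i|q_i-x|^2>r^2+|c-x|^2\qquad\mbox{for every $x\in\reals^3$.}
\end{equation}
Taking $x=o$ yields $|c|<\sqrt{1-r^2}\le1/50$.

Put $M=\sum_i\lambda_i|u_\tau\cdot(q_i-c)|$. The numbers
$u_\tau\cdot(q_i-c)$ have weighted mean zero and are at most $2w-z_\tau(c)$.
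Since $|z_\tau(c)|\le w+|c-m_\tau|$, we get $M\le6w+2|c-m_\tau|$. By
(\ref{eq:var}) and (\ref{eq:cover}),
\[
|c-m_\tau|^2\le16w\bigl(|z_\tau(c)|+M\bigr)+48w^2\le48w|c-m_\tau|+160w^2 .
\]
Thus $|c-m_\tau|$, $|z_\tau(c)|$ and $M$ are all $O(w)$.

Now apply (\ref{eq:cover}) for $\tau'$ to the same points $q_i$. As
$|q_i-c|\le2$, we have
\[
\sum_i\lambda_i|z_{\tau'}(q_i)|\le|z_{\tau'}(c)|+M+2\theta
\le|c-m_{\tau'}|+2\theta+O(w).
\]
By (\ref{eq:var}), $|c-m_{\tau'}|^2\le16w|c-m_{\tau'}|+O(w\theta+w^2)$. Hence
$|c-m_{\tau'}|$ and $|z_{\tau'}(c)|$ are $O(\Delta)$, where
$\Delta=w+\sqrt{w\theta}$.

Let $f$ be the point of the line $ab$ nearest to $c$. By
Lemma~\ref{lem:prune}(b), $|f-c|\ge1/50$; also $|f-a|\le2$. Let $e,e'$ be the
orthogonal unit vectors in the directions of $a-b$ and $f-c$. For
$\sigma\in\{\tau,\tau'\}$ we have $|u_\sigma\cdot e|\le40w$, hence
$|z_\sigma(f)|\le82w$, and hence
\[
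|u_\sigma\cdot e'|\le50\bigl(|z_\sigma(f)|+|z_\sigma(c)|\bigr)=O(\Delta).
\]
So each of $u_\tau,u_{\tau'}$ is within $O(\Delta)$ of one of
$\pm e\times e'$. Since $u_\tau\cdot u_{\tau'}\ge0$, it follows that
\[
\theta=\min\bigl\{|u_\tau-u_{\tau'}|,\,|u_\tau+u_{\tau'}|\bigr\}
=O\bigl(w+\sqrt{w\theta}\bigr),
\]
and therefore $\theta=O(w)$.
\end{proof}

For a root $\tau$, let $E_\pi$ denote the set of all pairs, and let $V_\pi=P$.
By Lemma~\ref{lem:count}, if each visited cell $\tau$, with parent $\pi$, is
handled in $O^*(|E_\pi|)$ time, then the total time is $O^*(n^2)$.

\subsection{Representing the points of a cell}\label{sec:lists}

The set $P_\tau^0$ may be much larger than $E_\pi$, so we cannot list it.
Instead, on visiting $\tau$, we extract $E_\tau$ and $V_\tau$ from $E_\pi$. We
split $V_\pi\setminus V_\tau$ by octants and sort each part by $\prec_\tau$,
obtaining the \emph{frozen lists} of $\tau$. We also sort $V_\tau$. Over each
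list we build a balanced tree, and store the set of each node for the
$O(\log n)$ radii that occur in (T1) and (T2). This takes $O^*(|E_\pi|)$
expected time.

Now $P$ is the disjoint union of $V_\tau$ and of the $O(\log n)$ frozen lists
of $\tau$ and its ancestors. Consider a frozen list of such a cell $\sigma$.
It begins with points of $P_\sigma^-\subseteq P_\tau^-$ and ends with points
of $P_\sigma^+\subseteq P_\tau^+$. Any two points in between form a regular
pair that is not in $E_\sigma$, so by (F2) this middle part is also sorted by
$\prec_\tau$. Thus each list consists of points of $P_\tau^-$, then points of
$P_\tau^0$ in the order $\prec_\tau$, and then points of $P_\tau^+$.

It follows that $P_\tau^-$, $P_\tau^+$, and any prefix or suffix of
$P_\tau^0$, are unions of $O(\log^2n)$ stored sets, which can be found by
binary search in each list. In the same way we can compute ranks in
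$P_\tau^0$, and find the longest prefix with a given monotone property using
$O(\log^2n)$ tests. All this remains true within any union of octants. In
particular, (T1) and (T2) take $O^*(1)$ expected time.

\section{A Nearly Quadratic Algorithm}\label{sec:alg}

\subsection{The decision procedure}

At each visited live cell $\tau$ we run two searches, a \emph{prefix search}
and a \emph{center search}. Each reports success only after exhibiting $P$ as
a union of two coverable sets. If no cover is found anywhere, we report that
$r<r^*$.

\paragraph{Coloring the points.}
We assign to $\tau$ a coordinate $i\in\{1,2,3\}$, and color a point $p$
\emph{red} if $p_i\ge0$ and \emph{blue} otherwise. Call $p$ \emph{high} if
$|p_i|\ge|p|/\sqrt3$, and \emph{low} if $|p_i|<|p|\sin10^\circ$. The cell is
\emph{wide} if $P_\tau^0$ has a low point, and \emph{narrow} otherwise. A child
of a narrow cell inherits its coordinate, and so is narrow too. In every other
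cell we choose $i$ so that at least a third of the points of $P_\tau^0$ are
high. Two points of $P_\tau^0$ of the same color are \emph{rivals} if their
pair is in $E_\tau$ or is not regular.

\begin{lemma}\label{lem:color}
If $\tau$ is wide then $V_\tau=P_\tau^0$. If $\tau$ is narrow then all pairs of
the same color in $P_\tau^0$ are regular. In both cases there are at most
$4|E_\tau|$ pairs of rivals.
\end{lemma}

\begin{proof}
If $a,b$ have the same color and $\angle aob>170^\circ$, then $a$ and $-b$ lie
on opposite closed sides of the plane $x_i=0$ and form an angle smaller than
$10^\circ$. So both $a$ and $b$ are low. This settles the narrow case.

Let $\tau$ be wide. If $a,b\in P_\tau^0$ and the lines $oa,ob$ form an angle
of at least $12.5^\circ$, then the pair is regular and
$|a-b|>\frac12\sin12.5^\circ>1/10$. As $|u_\tau\cdot(a-b)|\le4w$, the pair is
in $E_\tau$. The lines from $o$ to a low point and to a high point form an
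angle larger than $25^\circ$. Both kinds of points exist in $P_\tau^0$, so by
the triangle inequality every point of $P_\tau^0$ is in $V_\tau$. If there are
$\ell$ low and $h$ high points in $P_\tau^0$, then the number of irregular
rival pairs is at most $\ell^2\le3\ell h\le3|E_\tau|$.
\end{proof}

In particular, a new coordinate is chosen only when $P_\tau^0\subseteq V_\pi$.
So the coloring and the rival pairs can be computed within our time bound.

\paragraph{The prefix search.}
Call a set $Q$ \emph{initial} at $\tau$ if it consists of $P_\tau^-$, a prefix
of the red points of $P_\tau^0$, and a prefix of the blue points of
$P_\tau^0$, in the order $\prec_\tau$. The search takes each red prefix that
is empty or ends at a point of $V_\pi$. It finds the longest blue prefix for
which the resulting initial set is coverable, if there is one, and tests
whether the rest of $P$ is coverable. It then does the same with the colors
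exchanged. The expected cost is $O^*(|E_\pi|)$.

\begin{lemma}\label{lem:prefix}
Let $r\ge r^*$. If a coverable set $Q\supseteq P_1$ is initial at some cell of
the target path, then one of the prefix searches succeeds.
\end{lemma}

\begin{proof}
Let $\tau$ be the highest cell of the path at which $Q$ is initial. It
suffices to show that one of the two prefixes of $Q$ is empty or ends in
$V_\pi$. The search then finds a coverable superset of $Q$, whose complement
lies in $P_2$. This is clear if $\tau$ is a root or if its parent $\pi$ is
wide.

Let $\pi$ be narrow, so that the two cells have the same coloring. By (F1),
$Q$ contains $P_\pi^-$ and avoids $P_\pi^+$. Since $Q$ is not initial at
$\pi$, there are points $a\in Q$ and $b\notin Q$ of $P_\pi^0$ of one color, say
red, with $b\prec_\pi a$. Suppose that the red prefix of $Q$ at $\tau$ is
nonempty, and let $x$ be its last point. Then
$a\preceq_\tau x\prec_\tau b$. The orders $\prec_\pi$ and $\prec_\tau$
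therefore disagree on $\{a,x\}$ or on $\{x,b\}$. That pair is regular by
Lemma~\ref{lem:color}, so it is in $E_\pi$ by (F2). Hence $x\in V_\pi$.
\end{proof}

\paragraph{Intervals of uncertainty.}
For $p\in P_\tau^0$, let $\pos(p)\ge1$ be its rank under $\prec_\tau$ among the
points of $P_\tau^0$ of its color, and let $d(p)$ be its number of rivals. Put
\[
\alpha(p)=\pos(p)-d(p),\qquad\beta(p)=\pos(p)+d(p),\qquad
I(p)=[\alpha(p),\beta(p)).
\]
For an integer $0\le k\le2n$, partition the red points of $P_\tau^0$ into
\[
L_\red(k)=\{\beta\le k\},\qquad U_\red(k)=\{\alpha\le k<\beta\},\qquad
R_\red(k)=\{\alpha>k\},
\]
and define $L_\blue(k)$, $U_\blue(k)$, $R_\blue(k)$ likewise. The next lemma
rests on the familiar comparison between displacements and inversions in a
permutation (cf.~\cite{DG}).

\begin{lemma}\label{lem:intervals}
(a) The total length of the intervals, and the number of intersecting pairs of
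intervals of the same color, are $O(|E_\tau|)$.

(b) Let $(u^*,t^*)\in\tau$, and let $P_1\cap P_\tau^0$ have $k_0$ red and
$l_0$ blue points. Then $L_\red(k_0)\cup L_\blue(l_0)\subseteq P_1$ and
$R_\red(k_0)\cup R_\blue(l_0)\subseteq P_2$.
\end{lemma}

\begin{proof}
(a) We have $\sum_pd(p)\le8|E_\tau|$. If $I(p')$ meets $I(p)$ and
$d(p')\le d(p)$, then $|\pos(p')-\pos(p)|<2d(p)$, which leaves at most $4d(p)$
choices for $p'$.

(b) By (F2), points $a\in P_1$ and $b\in P_2$ of $P_\tau^0$ that have the same
color and satisfy $b\prec_\tau a$ are rivals. A red $p\in P_1$ is thus preceded
by at most $k_0-1+d(p)$ red points, so $\alpha(p)\le k_0$. For a red
$p\in P_2$, each of the $k_0$ red points of $P_1\cap P_\tau^0$ precedes $p$ or
is its rival, so $k_0<\beta(p)$. The same argument applies to blue points.
\end{proof}

A point outside $V_\tau$ has no rivals, so $\alpha=\beta=\pos$ for it. We sort
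and store the points of $V_\tau$ of each color also by $\alpha$ and by
$(\beta,\pos)$. Then Section~\ref{sec:lists} applies to prefixes and suffixes
in these orders as well.

\paragraph{Completing a set to a center.}
The center search is run only if $P_\tau^-\ne\emptyset$. It looks for the
first center in the compact convex set
\[
X=K(P_\tau^-)\cap\{z_\tau\le-3w\}.
\]
The \emph{front} of $X$ consists of the last point of $X$ on each line with
direction $u_\tau$ that meets $X$. Call a set $G$ \emph{feasible} if
$X\cap K(G)\ne\emptyset$.

List the blue points of $P_\tau^0$ in order of $(\beta,\pos)$, and append a
dummy point with $z_\tau=1$ and $\beta=2n+1$. No feasible set contains the
dummy. We let $L_\blue(2n+1)$ be the entire list, and treat red similarly.
Given a feasible $G\subseteq P_\tau^0$, let $H$ be the longest prefix of the
blue list such that $G\cup H$ is feasible, and let $b$ be the next point of
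the list. The \emph{completion} $c(G)$ is the point of $X\cap K(G\cup H)$
nearest to $b$. If $G$ is a union of $O^*(1)$ stored sets, $c(G)$ can be
computed in $O^*(1)$ expected time.

\begin{lemma}\label{lem:helly}
The point $c(G)$ lies on the front of $X$. There is a set
$W\subseteq G\setminus H$ of at most two points such that $W\cup H\cup\{b\}$
is infeasible, and $c(G')=c(G)$ whenever $W\subseteq G'\subseteq G$.
\end{lemma}

\begin{proof}
Moving a point of $X$ in direction $u_\tau$ toward the front strictly
decreases its distance to every point with $z_\tau\ge-2w$. This proves the
first claim. It also shows that balls centered at such points have a common
point in $X$ if and only if their intersections with $X$, projected along
$u_\tau$, have a common point.

Let $D$ be the open ball about $b$ of radius $|c(G)-b|>r$. The projections of
the sets $X\cap B(p)$, for $p\in G\cup H$, have a common point, but none in the
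projection of $X\cap D$. By Helly's theorem in the plane, there is
$W'\subseteq G\cup H$ with $|W'|\le2$ and $X\cap K(W')\cap D=\emptyset$. Put
$W=W'\setminus H$. Then $W\cup H\cup\{b\}$ is infeasible. If
$W\subseteq G'\subseteq G$, then $G'$ has the same $H$ and $b$ as $G$. The
convex set $X\cap K(G'\cup H)$ contains $c(G)$ and avoids $D$, so $c(G)$ is its
unique point nearest to $b$.
\end{proof}

\paragraph{Generating the centers.}
We cannot afford to try all sets $W$, mainly because of the red-blue pairs. An
\emph{anchor} is a set $A$ of red points, with a \emph{budget} $\mu(A)$, of one
of two kinds:
\begin{itemize}
\item $A=\{x\}$ with $d(x)>0$, where $\mu(A)$ is the number of red intervals
that meet $I(x)$, including $I(x)$ itself;
\item $A=L_\red(k)$ with $U_\red(k)\ne\emptyset$, where $\mu(A)=|U_\red(k)|$.
Different values of $k$ give different anchors.
\end{itemize}
For a feasible anchor $A$, let $l(A)$ be the largest $l$ such that
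$A\cup L_\blue(l)$ is feasible. Order the blue points with $d>0$ and
$\beta>l(A)$ by increasing $\alpha$. The first $\mu(A)$ of them (or all, if
there are fewer) are the \emph{partners} of $A$. The \emph{generators} are the
following sets:
\begin{enumerate}
\item[(i)] the empty set, each single point with $d>0$, and each pair of
points of the same color whose intervals intersect;
\item[(ii)] $L_\red(k)$ and $L_\red(k)\cup\{x\}$, for all $k$ and $x$ with
$x\in U_\red(k)$;
\item[(iii)] $A\cup\{p\}$, for each feasible anchor $A$ and each partner $p$
of $A$.
\end{enumerate}
By Lemma~\ref{lem:intervals}(a), the sum of the budgets and the number of
generators are $O(|E_\tau|)$. Partners can be listed in $O(\log n)$ time each,
using a tree ordered by $\alpha$ that records the maximum of $\beta$ in each
subtree. We compute $c(G)$ for each feasible generator $G$, and repeat the
whole construction with the colors exchanged. The resulting points are the
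\emph{candidates} of $\tau$.

\begin{lemma}\label{lem:generators}
Let $r\ge r^*$, and let $\tau$ be a cell of the target path with
$4w\le\delta$. Then either $P_1\subset B(c)$ for some candidate $c$ of $\tau$,
or some coverable set $Q\supseteq P_1$ is initial at $\tau$.
\end{lemma}

\begin{proof}
By (\ref{eq:cell}), $z_\tau(c_1)\le-\delta+w\le-3w$. Since $c_1\in\conv P$,
the set $P_\tau^-$ is nonempty. By (F3), $c_1\in X$, so $P_1\cap P_\tau^0$ is
feasible. With $k_0,l_0$ as in Lemma~\ref{lem:intervals}(b), choose $k\ge k_0$
and $l\ge l_0$, with $k+l$ as large as possible, such that
\[
S=(P_1\cap P_\tau^0)\cup L_\red(k)\cup L_\blue(l)
\]
is feasible. The dummies ensure that $k,l\le2n$. By
Lemma~\ref{lem:intervals}(b), $S$ avoids $R_\red(k)$ and $R_\blue(l)$. By
symmetry, assume that
\begin{equation}\label{eq:balance}
|U_\red(k)|\ge|U_\blue(l)| .
\end{equation}

If $U_\red(k)$ is empty then so is $U_\blue(l)$. In this case $S$ consists of
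the red points with $\pos\le k$ and the blue points with $\pos\le l$, and
$Q=P_\tau^-\cup S$ is as required.

Assume then that $U_\red(k)\ne\emptyset$. We show that $c(S)$ is a candidate;
clearly $P_1\subset B(c(S))$. Apply Lemma~\ref{lem:helly} to $S$, obtaining
$H$, $b$ and $W$. By the maximality of $k+l$,
\[
L_\blue(l)\subseteq H\quad\mbox{and}\quad H\cup\{b\}\subseteq L_\blue(l+1).
\]
Hence $W\subseteq L_\red(k)\cup U_\red(k)\cup U_\blue(l)$, and
$W\cup L_\blue(l+1)$ is infeasible. We need a generator $G$ with
$W\subseteq G\subseteq S$.

If $W\subseteq U_\red(k)$ or $W\subseteq U_\blue(l)$, then $W$ is a generator
of type (i). If $W$ is entirely red and meets $L_\red(k)$, then
$L_\red(k)\cup W$ is a generator of type (ii).

In the remaining case $W=\{x,p\}$, where $x$ is red and $p\in U_\blue(l)$.
Take the anchor $A=\{x\}$ if $x\in U_\red(k)$, and $A=L_\red(k)$ otherwise. In
both cases $x\in A\subseteq S$ and $\mu(A)\ge|U_\red(k)|$. Since
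$A\cup L_\blue(l)\subseteq S$, we have $l(A)\ge l$. On the other hand,
$A\cup L_\blue(\beta(p))$ contains the infeasible set $W\cup L_\blue(l+1)$, so
$\beta(p)>l(A)$. Thus $p$ appears in the list from which the partners of $A$
are taken. Every point $p'$ of that list, up to and including $p$, satisfies
\[
\alpha(p')\le\alpha(p)\le l\le l(A)<\beta(p'),
\]
and so belongs to $U_\blue(l)$. By (\ref{eq:balance}), there are at most
$\mu(A)$ such points. Therefore $p$ is a partner of $A$, and $A\cup\{p\}$ is
the required generator.
\end{proof}

\paragraph{Testing the centers.}
We need one more data structure, also described in Section~\ref{sec:queries}.

\begin{proposition}\label{prop:range}
A set $Z\subseteq P_\tau^0$ can be preprocessed in $O^*(|Z|^2)$ expected time
so that, given a point $c$ on the front of $X$, we can obtain
$Z\setminus B(c)$ as a union of $O(\log n)$ stored sets in $O^*(1)$ expected
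time.
\end{proposition}

For each color, build a segment tree on the nonempty intervals $I(p)$, and
apply Proposition~\ref{prop:range} to the set $Z$ of each node. The intervals
at a node intersect pairwise, and each interval appears at $O(\log n)$ nodes.
So $\sum|Z|^2=O(|E_\tau|\log n)$ by Lemma~\ref{lem:intervals}(a). Each set
$U_\red(k)$ or $U_\blue(l)$ is a union of $O(\log n)$ node sets.

For a candidate $c$, find the largest $k,l\le2n$ such that $B(c)$ contains
$L_\red(k)$ and $L_\blue(l)$. The set
\[
T(c)=P_\tau^+\cup R_\red(k)\cup R_\blue(l)\cup
\bigl((U_\red(k)\cup U_\blue(l))\setminus B(c)\bigr)
\]
is a union of $O(\log^2n)$ stored sets, so we can test whether it is coverable
in $O^*(1)$ expected time. If it is, the center search succeeds, because
$P\setminus T(c)\subset B(c)$. Moreover, if $\tau$ is on the target path and
$P_1\subset B(c)$, then Lemma~\ref{lem:intervals}(b) gives $k\ge k_0$,
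$l\ge l_0$ and $T(c)\subseteq P_2$, so the test succeeds for $r\geq r^*$.

\paragraph{Correctness and running time.}
Let $r\ge r^*$, and suppose that the traversal itself finds no cover. Let
$\tau$ be the last cell of the target path. If $E_\tau=\emptyset$, there are no
rivals, so $P_1$ is initial at $\tau$ by Lemma~\ref{lem:intervals}(b), and
Lemma~\ref{lem:prefix} applies. Otherwise $4w_\tau\le\delta$, and by
Lemma~\ref{lem:generators} either the center search succeeds or
Lemma~\ref{lem:prefix} applies. Each visited cell takes $O^*(|E_\pi|)$ expected
time. With Lemmas~\ref{lem:prune}(a) and~\ref{lem:count}, this gives the
following.

\begin{theorem}\label{thm:decision}
Let $P$ be a set of $n$ points in $\reals^3$ with $r_0=1$, and let
$r\in[r_1,1)$. In $O^*(n^2)$ expected time we can find two balls of radius $r$
that cover $P$, or determine that there are none.
\end{theorem}

\subsection{Solving the optimization problem}

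First run the decision procedure with $r=r_1$. If it succeeds, then
$1-r^*/r_0\ge1/5000$, and the second algorithm of~\cite{ABS}, applied to the
original input, takes $O(n^2\log^5n)$ expected time by (\ref{eq:abs}).
Otherwise, by Lemma~\ref{lem:prune}, the original and pruned sets have the same
optimal radius $r^*\in(r_1,1)$. We find it by Megiddo's parametric
searching~\cite{Me}.

Every point computed by the decision procedure is determined by $r$ and by
$O(1)$ input points and cell parameters, through a construction of bounded
depth. So each test that involves $r$ has $O(1)$ critical values of $r$,
computable in constant time, between which its outcome is constant.

These tests can be grouped into $O^*(1)$ expected rounds, where the tests of a
round are all known when it starts. Indeed, there are $O(\log n)$ levels, and
the cells of a level are independent of each other. A cell is handled in
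$O(1)$ phases. Each phase consists of sorting, or of independent tasks that
either store a set or perform $O^*(1)$ queries. Sorting takes $O(\log^2n)$
rounds with a sorting network. Storing a set takes $O^*(1)$ expected rounds
(see Section~\ref{sec:queries}), and so does a query. If a randomized task is
restarted whenever it exceeds twice its expected bound, then waiting for
polynomially many tasks costs only another logarithmic factor in expectation.
The remaining steps do not involve $r$.

Simulate the procedure for an unknown $r$ in an open interval $(r',r'')$ with
$r'<r^*\le r''$, starting with $(r_1,1)$. In each round, sort the critical
values in the interval, and locate $r^*$ among them by $O(\log n)$ calls to
Theorem~\ref{thm:decision}. This shrinks the interval and fixes the outcomes
of the tests. For fixed random choices, each finite part of the simulated run
agrees with the actual run at every $r<r^*$ that is close enough to $r^*$. By
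Fatou's lemma, the expected bounds on time and rounds therefore hold for the
simulation too.

At the end, the procedure gives the same answer throughout $(r',r'')$. The
answer is negative just above $r'$, so $r^*=r''$. One more call produces the
two balls. We have made $O^*(1)$ expected calls in all, and have thus proved
our main result.

\begin{theorem}\label{thm:main}
For any fixed $\eps>0$, a 2-center of any set of $n$ points in $\reals^3$ can
be computed in $O(n^{2+\eps})$ expected time.
\end{theorem}

\section{Efficient Queries on Spherical Polytopes}\label{sec:queries}

\paragraph{Proof of Proposition~\ref{prop:store}.}
Both parts use known techniques. Part (a) is the random-sampling structure for
congruent balls; see~\cite{CEGS,CS}. The intersection of $\varrho$ congruent
balls in $\reals^3$ has complexity $O(\varrho)$. Unless it has at most one
point, which is a trivial case, it can be cut into $O(\varrho)$ pieces of
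constant description complexity, by decomposing its boundary and forming cones
from an interior point. Do this for a random sample of $\varrho$ of the $s$
balls, where $\varrho$ is a large constant. With constant probability, each
piece is contained in all but $O((s/\varrho)\log\varrho)$ of the balls.
Resample until this holds, and recurse in each piece on the balls that do not
contain it. A query follows one path, and is rejected if it leaves the
intersection of a sample. The construction takes $O^*(s)$ expected time, and a
query takes $O(\log s)$ time. All pieces at one depth can be processed
together, so the construction takes $O^*(1)$ expected rounds.

To store a set, we build a balanced binary tree on it, and attach this
structure to the \emph{group} of points below each node.

For (b) we treat a whole group as a single constraint, as in Chan's implicit
linear programming~\cite{Ch04,CHJ}. A group $A'$ contributes the convex set
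$\psi^{-1}(K(A'))$, and part (a) tests whether a point violates it. With
lexicographic tie-breaking, this is an LP-type problem of bounded dimension.
On $N$ constraints, Clarkson's algorithm~\cite{Cl} performs an expected
$O(\log N)$ iterations. Each one solves a subproblem with $O(1)$ constraints
and makes $N$ violation tests. We solve a subproblem on $O(1)$ groups of size
at most $s$ by splitting each into $\varrho$ subgroups and applying the same
algorithm. Its expected cost satisfies
\[
T(s)\le C\log\varrho\,\bigl(T(\lceil s/\varrho\rceil)+O(\varrho\log n)\bigr),
\]
for an absolute constant $C$. Taking $\varrho$ to be a large power of two
gives $T(n)=O(n^\eps)$. \qed

\bigskip
In the rest of this section we prove Proposition~\ref{prop:range}. The plan is
to show that, in each of a family of parallel sections of $X$, the points
missed by a query ball form prefixes of two linear orders, and that these
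orders change only $O(|Z|^2)$ times.

Use orthonormal coordinates $(\xi,\eta,z)$ with $z=z_\tau$. Recall that
$z\le-3w$ on $X$, that $z<-2w$ on $P_\tau^-$, and that $z\ge-2w$ on $Z$. The
following lemma is a variant of \cite[Lemma~4.1]{ABS}, and the circumcenter
argument in its proof is theirs.

\begin{lemma}\label{lem:arc}
For distinct $p,p'\in Z$, the set $\bd B(p)\cap\bd B(p')\cap\bd X$ has at most
two points. A set of at most two points containing it can be found in $O^*(1)$
expected time.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the part of $C=\bd B(p)\cap\bd B(p')$ with $z\le-3w$, and
assume that it is nonempty. The center $m=(p+p')/2$ of the circle $C$ has
$z\ge-2w$, so $\Gamma$ is an arc shorter than a semicircle. Let
$q\in P_\tau^-$, let $x_1,x_2\in\Gamma\cap B(q)$, and let $x$ lie strictly
between them on $\Gamma$. We claim that $x$ is interior to $B(q)$.

Suppose not. The affine function $\phi(y)=|y-q|^2-|y-p|^2$ is nonpositive on
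the chord $x_1x_2$ and nonnegative at $x$. The open segment $mx$ crosses the
chord, so $\phi(m)\le0$. Thus $q$ lies in the ball with diameter $pp'$. It is
not on the segment $pp'$, so $pqp'$ is a proper triangle whose angle at $q$ is
at least $90^\circ$. The segment from $q$ to the circumcenter $v$ of this
triangle therefore meets $pp'$, which implies $z(v)\ge-2w$. On the other hand,
the zeros of $\phi$ on $C$ are the points at distance $r$ from $p$, $p'$ and
$q$. There are two of them, possibly equal, and their midpoint is $v$. They
bound the arc $\{\phi\ge0\}$ of $C$, which lies between $x_1$ and $x_2$ on
$\Gamma$. So $z(v)\le-3w$, a contradiction.

Hence each $\Gamma\cap B(q)$ is connected, and $\Gamma\cap X$ is a subarc whose
relative interior is interior to $X$. Its endpoints are found by
Proposition~\ref{prop:store}(b), with $\psi$ parametrizing $\Gamma$ over its
chord.
\end{proof}

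\paragraph{The sections of $X$.}
The midpoint of two distinct points of $X$ is interior to $K(P_\tau^-)$.
Therefore $X$ has a unique point of minimum $\xi$ and a unique point of
maximum $\xi$; we precompute and store the answers for these two queries.
Unless $X$ has at most one point, it has nonempty interior, and from now on
$\xi$ ranges over the interior of its $\xi$-range.

The section $X_\xi$ is a planar convex body, with a unique bottom point and a
unique top point in the $\eta$-direction. Let $\eta_1(\xi)$ be the height of
the top point. The boundary of $X_\xi$ consists of two curves joining these
points: the front, on which $z$ is a concave function of $\eta$, and the
\emph{back}, on which it is a convex function. For a boundary point
$x=(\xi,\eta,z)$ other than the bottom point, put $\kappa(x)=\eta$ if $x$ is
on the front, and $\kappa(x)=2\eta_1(\xi)-\eta$ if $x$ is on the back. The
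function $\kappa$ is continuous, and is injective within each section.

For $p\in Z$, the set $F_p=X\cap\bd B(p)$ lies in the open hemisphere
$z<z(p)$, which is the graph of a strictly convex function $g_p(\xi,\eta)$. A
point of this hemisphere is in $B(q)$, for $q\in P_\tau^-$, if and only if it
is at least as close to $q$ as to $p$. Since $z(q)<z(p)$, this says that $g_p$
is at most a certain affine function of $(\xi,\eta)$. So the projection
$\Phi_p$ of $F_p$ to the $\xi\eta$-plane is convex, and has nonempty interior
if it has more than one point.

Let $J_p$ be the $\xi$-range of $\Phi_p$. For $\xi$ interior to $J_p$, let
$e_p(\xi)$ be the point of $F_p\cap X_\xi$ with the largest $\eta$. This point
varies continuously with $\xi$, lies on the boundary of $X_\xi$, and is not the
bottom point. Both $J_p$ and $e_p(\xi)$ can be computed by
Proposition~\ref{prop:store}(b), with $\psi$ lifting the disk
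$\{g_p\le-3w\}$ to the hemisphere.

\paragraph{Ordering the points of $Z$.}
Let $h_p(\xi)$ be the largest value of $\eta$ on $X_\xi\cap B(p)$, or
$-\infty$ if this set is empty. Define
\[
\key_p(\xi)=\begin{cases}
h_p(\xi)&\mbox{if $h_p(\xi)<\eta_1(\xi)$,}\\
2\eta_1(\xi)-\eta(e_p(\xi))&\mbox{if $h_p(\xi)=\eta_1(\xi)$ and $\xi$ is
interior to $J_p$,}\\
+\infty&\mbox{otherwise.}
\end{cases}
\]
A key can be evaluated in $O^*(1)$ expected time. Let $<_\xi$ be the order of
$Z$ by key, with ties broken by index.

Moving a point of $X\cap B(p)$ to the front keeps it in $B(p)$. Hence a front
point $c=(\xi,\eta,z)$ lies in $B(p)$ if and only if $\eta$ is in the
$\eta$-range of $X_\xi\cap B(p)$. Also, $\eta>h_p(\xi)$ if and only if
$\eta>\key_p(\xi)$. So $Z\setminus B(c)$ is the union of the prefix
$\{p\mid\key_p(\xi)<\eta\}$ of $<_\xi$, and of the analogous set obtained by
reversing the $\eta$-axis. It suffices to handle the first of these sets.

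\begin{lemma}\label{lem:order}
For distinct $p,p'\in Z$ we can find, in $O^*(1)$ expected time, $O(1)$
breakpoints on the $\xi$-axis between which their order under $<_\xi$ is
constant.
\end{lemma}

\begin{proof}
We first show that $\key_p(\xi)=\kappa(e_p(\xi))$ for $\xi$ interior to $J_p$.
If $h_p(\xi)<\eta_1(\xi)$, then the front point at height $h_p(\xi)$ is in
$B(p)$ and the higher front points are not. So this point is on $\bd B(p)$ and
equals $e_p(\xi)$. If $h_p(\xi)=\eta_1(\xi)$, we must show that $e_p(\xi)$ is
on the back. The convex function $g_p(\xi,\cdot)$ is at most the concave front
function at the heights $\eta(e_p(\xi))$ and $\eta_1(\xi)$, and hence between
them. If $e_p(\xi)$ were not on the back, the graph of $g_p$ would therefore
stay in $X_\xi$ slightly above $e_p(\xi)$, contrary to the choice of this
point.

Take as breakpoints the endpoints of $J_p$ and $J_{p'}$, and the
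$\xi$-coordinates of the points given by Lemma~\ref{lem:arc}. Consider an open
interval between breakpoints. If it is disjoint from $J_p$, then the
corresponding part of $X$ is convex and misses $\bd B(p)$, so $\key_p$ is
constantly $+\infty$ or constantly $-\infty$. Otherwise $\key_p$ is finite and
continuous there. The same holds for $p'$. If both keys are finite, then
equality at $\xi$ would give
$e_p(\xi)=e_{p'}(\xi)\in\bd B(p)\cap\bd B(p')\cap\bd X$, which can happen only
at a breakpoint.
\end{proof}

\paragraph{The data structure.}
For each $p\in Z$, the breakpoints of the pairs containing $p$ divide the
$\xi$-range into $O(|Z|)$ \emph{pieces}, each a point or an open interval. Each
other point $p'$ precedes $p$ on $O(1)$ runs of consecutive pieces, which are
identified by $O(1)$ key evaluations. Insert these runs into a segment tree
$T_p$, and store the set of each node. For any $\xi$, the predecessors of $p$
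under $<_\xi$ are then the union of the $O(\log n)$ stored sets along one path
of $T_p$.

Compute also the rank of $p$ on each of its pieces. For a fixed $j$, the pieces
of rank $j$, over all $p\in Z$, partition the $\xi$-range. After sorting them
we can find the $j$th point of $<_\xi$ in $O(\log n)$ time. The preprocessing
takes $O^*(|Z|^2)$ expected time.

Given a query point $c=(\xi,\eta,z)$, a binary search over $j$ finds the last
point $p$ of $<_\xi$ with $\key_p(\xi)<\eta$, if there is one. We return
$\{p\}$ and the sets along the path of $\xi$ in $T_p$. This takes $O^*(1)$
expected time, and Proposition~\ref{prop:range} follows. \qed

\section{Discussion and Open Problems}\label{sec:discussion}

We have shown that the 2-center problem in $\reals^3$ can be solved in
near-quadratic time however close the two centers are. When $r^*/r_0$ is
bounded away from 1, the second algorithm of~\cite{ABS} has a polylogarithmic
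overhead where ours has $n^\eps$; running the two side by side gives the better
of the two bounds. Our factor $n^\eps$ comes only from
Proposition~\ref{prop:store}, and it would be interesting to replace it by a
small power of $\log n$.

We do not claim that the exponent 2 is optimal. The problem is
{\sc 3sum}-hard~\cite{BBC}, but {\sc 3sum} is now known to have a truly
subquadratic algorithm~\cite{AV}. Does the 2-center problem in $\reals^3$ have
one too? Another question concerns $d\ge4$. The Helly argument of
Lemma~\ref{lem:helly} extends, with $d-1$ points in place of two, but
spherical polytopes no longer have linear complexity. Can a running time close
to $n^{d-1}$ be achieved?

\end{document}
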